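# The Limits of Selling Hard Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intermediary sells evidence to the owner of an asset, who decides what to show to a competitive market. We determine the highest revenue she can guarantee across all equilibria when she may use any finite mechanism that leaves disclosure voluntary. The answer is an explicit formula in the prior. Measuring values from the lowest one, she can guarantee essentially the whole surplus if and only if, wherever the distribution is cut, the mean above the cut is at least twice the mean below it. Otherwise the owner keeps a rent that no mechanism can remove. The formula extends to markets in which information is socially valuable. For continuous priors with full support, the condition for full extraction is the same whatever the owner privately knows.

## 1 Introduction

This paper asks how much can be taken from a seller by a party whose only power is to offer him evidence. An appraiser or a testing service cannot make anyone buy a report, nor make a customer show a report that he dislikes. When reports create no value, one might expect these two freedoms to protect the customer completely. Ali, Haghpanah, Lin and Siegel (2022), henceforth AHLS, show that they do not. A market that expects the seller to hold evidence reads his silence as bad news, and an intermediary can induce this expectation in every equilibrium.

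AHLS give the intermediary one test and a two-part tariff. They find that her revenue guarantee falls short of the full surplus, and they point to richer pricing as a direction for research. Richer instruments do raise the guarantee (Gan and Li, 2025; Haghpanah, Lin and Siegel, 2026). But how far can it rise? Is the seller protected by the nature of hard information, or only by the form of a particular contract?

We answer these questions by solving the problem over all finite mechanisms. The intermediary may offer menus, test in several rounds, inform the seller privately, randomize, issue many pieces of evidence, and condition her fees on the results. Disclosure must remain voluntary: the seller sees his evidence, may withhold it, and is not paid for showing it.

Normalize the lowest value to zero, so that the surplus at stake is the prior mean $\mu$. Let $q(t)$ be the size of the bottom part of the distribution whose mean is $t$. Our main result is that the maximal revenue guarantee equals
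$$
\min_{0=t_0<t_1<\dots<t_k=\mu}\ \sum_{i=1}^k\Big[q(t_i)\,(t_i-t_{i-1})+(\mu-t_i)\Big],
$$
where the number of steps $k$ is also a choice variable.

For many priors this equals $\mu$. They include the uniform distribution, every decreasing density, and the leading example of AHLS. Under such priors a seller who is free to refuse every offer and hide every result can be left with almost nothing in every equilibrium. For other priors the formula gives exactly what these freedoms are worth.

The argument rests on a certificate's *floor*, the lowest posterior mean of any seller who can hold it. To rule out an equilibrium in which silence is priced at $t$, the intermediary must make an attractive offer of certificates with floors above $t$. Any other certificate can be driven out of use by a suspicious market. The offer remains available after the price of silence has fallen, and its certificates are still worth at least their floors. This gives the upper bound. To attain it, we design certificates whose net value falls to the floor as soon as the offer has served its purpose. What lowers their value is a signaling race against a small group of imitators, which the intermediary creates herself.

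Section 2 illustrates these ideas. Sections 3–5 contain the model and the main result. Section 6 allows information to have social value and the seller to be privately informed.

Our work belongs to the literature on disclosure that begins with Grossman (1981) and Milgrom (1981). The environment and the objective are those of AHLS. Gan and Li (2025) solve for optimal evidence-dependent pricing when each certificate has a fixed meaning. From them we take the idea of a sequence of offers, each breaking one candidate equilibrium, which descends from Segal (2003) and Winter (2004). Haghpanah, Lin and Siegel (2026) show that selling evidence in pieces raises the guarantee, and Kremer, Lichtig and Schreiber (2026) study menus of costly tests. Our contribution relative to these papers is a bound that holds for every finite mechanism with voluntary disclosure, together with mechanisms that approach it.

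Other ingredients also have precedents. Threshold tests that minimize the price of silence appear in DeMarzo, Kremer and Skrzypacz (2019). Lizzeri (1999) obtains full extraction from a perfectly informed seller when results are published without his consent, and Camboni, Niu, Pai and Vohra (2025) obtain it in a signaling model under a refinement. Our signaling race reproduces the separating outcome of Spence (1973) and Riley (1979). In place of a refinement such as that of Cho and Kreps (1987), we use low-probability events built into the mechanism, in the spirit of Abreu and Matsushima (1992).

## 2 An Example

This section is informal. The asset is worth $1$ with probability $\mu$ and $0$ otherwise. For each $t<\mu$, consider the test that only good assets pass, and for which a failure has posterior mean $t$. It is passed with probability $x(t)=(\mu-t)/(1-t)$.

Suppose silence is priced at $t$ and a pass at $1$. The seller will then pay up to $x(t)(1-t)=\mu-t$ for this test. An offer of roughly this kind breaks an equilibrium in which silence is priced at $t$. The intermediary would like to make one such offer for every $t$, drive the price of silence to $0$, and sell the fully revealing test for $\mu$.

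The obstacle is that her earlier offers compete with the last one. When silence is priced at $0$, the offer meant for $t$ yields $x(t)-(\mu-t)>0$.

Now suppose she could make a pass on that test worth only $t$ once the price of silence has dropped below $t$. The offer would then yield
$$
t\,x(t)-(\mu-t)=(\mu-t)\,\frac{2t-1}{1-t}.
$$
If $\mu=1/2$, this is never positive. She can then guarantee almost all of the surplus of $0.5$, whereas the best two-part tariff guarantees about $0.316$.

She cannot push the value of a pass below $t$. If its floor were lower, the market could expect it never to be shown, and the equilibrium with silence priced at $t$ would survive. When $\mu=3/4$, the displayed expression has a maximum of about $0.086$. We will see that the seller keeps this much in some equilibrium of every mechanism.

## 3 Model

### 3.1 The Setting

A risk-neutral agent owns an asset whose value $\theta$ has distribution $F$ and mean $\mu$. We normalize the support of $F$ to lie in $[0,1]$ and contain both endpoints. Initially nobody knows more about $\theta$.

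A competitive market whose posterior mean is $b$ pays $v(b)$. In the baseline model $v(b)=b$. To cover Section 6.1 at the same time, we prove our lemmas for any continuous, strictly increasing, convex $v$ with $v(0)=0$ and $v(1)=1$.

An intermediary commits to a *mechanism*, which is a finite tree with the following features.

1. At the root the agent may opt out, in which case he pays nothing and receives no certificate.
2. At each nonterminal node, either the agent chooses an action or a test is run. A test's outcome is drawn from a distribution that may depend on $\theta$. The agent sees all outcomes, and the market sees none.
3. Each terminal node $z$ specifies a payment by the agent, of either sign, and a finite set $M(z)$ of certificates. Each $m\in M(z)$ carries a disclosure fee $\phi(z,m)\ge0$.
4. At $z$ the agent either pays $\phi(z,m)$ and shows some $m\in M(z)$, or stays silent at no further cost. The market sees only $m$ or the null message $N$.

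The agent's payoff is the price less his payments. A certificate may stand for a bundle of documents, and any test result withheld from the agent can be integrated out. We delete test outcomes that have probability zero.

The agent's posterior mean at a terminal node does not depend on his strategy. The *floor* $\ell(m)$ of a certificate is the lowest posterior mean among nodes at which it is available. Its *ceiling* is the highest.

An *equilibrium* is a sequential equilibrium (Kreps and Wilson, 1982). The agent's strategy is sequentially rational given the market's beliefs $b(\cdot)$. These beliefs are limits of Bayesian posterior means along totally mixed strategies that converge to his strategy. In particular, $b(m)$ lies between the floor and the ceiling of $m$. Every certificate that is shown has $b(m)\ge b(N)$, so $b(N)\le\mu$.

### 3.2 Maximal Revenue Guarantees

A mechanism's *revenue guarantee* is the infimum of the agent's expected payments over its equilibria. The *maximal revenue guarantee* $R^*$ is the supremum of this quantity over mechanisms. Finiteness ensures that equilibria exist (Lemma 1).

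Write $\theta=Q(u)$, where $Q$ is the quantile function and the *rank* $u$ is uniform on $[0,1]$. Tests can condition on $u$ by randomizing within atoms. For $t\in(0,\mu]$, define $q(t)\in(0,1]$ by
$$
\frac1{q(t)}\int_0^{q(t)}Q(u)\,du=t,
$$
and let $q(0)=F(0)$. The function $q$ is continuous and strictly increasing. An event with conditional mean at most $t$ has probability at most $q(t)$. Thus $x(t)=1-q(t)$ is the least probability of disclosure that can bring the belief after silence down to $t$.

Define
$$
S(t)=\int_{q(t)}^1\big[v(Q(u))-v(t)\big]du\ \ge0,\qquad G(t,t')=x(t)\big[v(t)-v(t')\big]-S(t).
$$
In the baseline model $S(t)=\mu-t$. A *staircase* is a sequence $0=t_0<t_1<\dots<t_k\le\mu$ with $k\geq0$. Let
$$
\rho=\sup_{\text{staircases}}\ \sum_{i=1}^kG(t_i,t_{i-1}).
$$

Deleting a point $t_i$ with $G(t_i,t_{i-1})\le0$ cannot lower the sum. We may therefore restrict attention to staircases whose terms are all positive.

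## 4 Preliminary Steps

We first show that ruling out a favorable belief after silence obliges the intermediary to leave the agent a valuable option. We then describe a device that holds this option to its minimum value.

### 4.1 What Floors Guarantee the Agent

Let $W(t)$ be the agent's highest expected payoff when the market believes $t$ after silence and $\ell(m)$ after each certificate $m$. Let $r(t)=W(t)-v(t)$. The function $W$ is nondecreasing, and $r\ge0$ because the agent can opt out. In any equilibrium he obtains at least $W(b(N))$.

**Lemma 1.** *For every mechanism and $t\in[0,\mu]$, at least one of the following holds, and (a) holds when $t=0$.*

*(a) There is an equilibrium with $b(N)\ge t$.*

*(b) There are beliefs with $b(N)=t$ and $b(m)\ge\ell(m)$ for all $m$, and a best response to them with three properties. It shows only certificates whose floors exceed $t$. It shows a certificate with probability at least $x(t)$. The belief after each certificate it shows satisfies Bayes' rule.*

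**Lemma 2.** *If Lemma 1(b) holds at $t$, and $t'<t$ satisfies $G(t,t')>0$, then $r(t')\ge r(t)+G(t,t')$.*

The two terms of $G$ have simple meanings. When the belief after silence falls from $t$ to $t'$, an agent who discloses with probability $x(t)$ escapes that share of the loss. Against this, his certificates may fall to their floors, which costs him at most $S(t)$.

### 4.2 Using Imitators to Devalue a Certificate

A *ladder* has a mean $c$, a floor $\ell\in(0,c)$ and a trigger $s\in(0,\ell)$. It consists of certificates $0,\dots,K$, called *rungs*. Let $\delta=1/K$. The agent can reach the ladder in three roles.

- **Clients** come from the main part of the mechanism and have posterior mean $c$. A client may show any rung $k$ for the fee $k\delta$.
- **Seeds.** For each $k$, on an event with probability $\nu$ and conditional mean $c$, the agent is given rung $k$ alone, free of charge.
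- **Imitators.** On an event with probability $\beta/a$ and conditional mean $\ell$, the agent may pay $v(\ell)-v(s)$ for a lottery that is independent of $\theta$. With probability $a$ it entitles him to show any rung $k$ for $(1+\eta)k\delta$. Otherwise it gives him a free certificate that is issued nowhere else. If he declines the lottery, he receives nothing.

In our constructions, seeds and imitators are selected by a free test that is run as soon as the agent enters. He may walk away after any outcome of this test. If opting out is optimal, then so is entering and walking away, with the same result. We therefore assume that he enters.

**Lemma 3.** *Fix $a,\beta,\eta\in(0,1)$ with $\ell+2\eta\le c$. Suppose $K$ is large enough and $0<\nu\le\eta\beta/(2K)$. In any equilibrium, let $t=b(N)$ and let $b_k$ be the belief after rung $k$.*

*(a) If $t<\ell$ and $v(t)>v(s)+a$, then $b_0=c$.*

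*(b) If $t<s$, then $v(b_k)-k\delta\le v(\ell+2\eta)+\eta$ for every $k$.*

While silence is priced well, imitators stay out and clients obtain $v(c)$. Once the belief after silence falls below the trigger, imitators come in. The seeds make unused rungs look good, so clients climb to escape the imitators until fees have consumed their advantage. This happens however rare the imitators are.

## 5 Robustly Optimal Mechanisms

We can now state the main result.

**Proposition 1.** *Let $v(b)=b$. For every prior $F$:*

*(a) The maximal revenue guarantee is*
$$
R^*=\mu-\rho=\min_{0=t_0<\dots<t_k=\mu}\ \sum_{i=1}^k\Big[q(t_i)(t_i-t_{i-1})+(\mu-t_i)\Big].
$$

*(b) $R^*=\mu$ if and only if*
$$
E[\theta\mid u>p]\ \ge\ 2\,E[\theta\mid u\le p]\qquad\text{for every }p\in(0,1).\tag{FS}
$$

*(c) $R^*$ is approached by mechanisms in which every payment is nonnegative.*

The mechanisms in (c) offer a menu of threshold tests, one for each level of the belief after silence on a fine grid. A passing result makes the agent a client of a ladder whose floor is that level and whose trigger lies just below it. At any candidate belief, the tests meant for higher beliefs have been devalued. Any test the agent is still willing to buy would push the belief lower. So only the bottom of the grid can be an equilibrium, and there he buys the most expensive tests.

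Condition (FS) holds whenever $F$ is concave on $[0,1]$. In that case $Q$ is convex with $Q(0)=0$, so $E[\theta\mid u\le p]\le Q(p)/2$. Letting $p\to1$ shows that (FS) fails whenever $\mu>1/2$.

The formula also shows what is gained by letting a certificate's meaning depend on the equilibrium. If every floor equals the corresponding ceiling, certificates cannot lose value and the term $S$ drops out of Lemma 2. The upper bound then becomes
$$
\int_0^\mu q(t)\,dt=-\int_0^1F\log F\,d\theta .
$$
This is the revenue from the pricing scheme of Gan and Li (2025) with full revelation and no production cost. The sum in (a) is an upper Riemann sum for this integral, plus a penalty $\mu-t_i$ for each step.

**Proposition 2.** *Let $v(b)=b$ and let $F$ have support $\{0,1\}$. Then $R^*=\mu$ for $\mu\le1/2$, and*
$$
R^*=2\sqrt{2(1-\mu)}-3(1-\mu)\qquad\text{for }1/2\le\mu\le3/4 .
$$
*As $\mu\to1$, $R^*\sim2\sqrt{1-\mu}$.*

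The table compares the three guarantees for binary priors. The first column of guarantees is Proposition 3 in the 2020 version of AHLS.

| | Two-part tariff | Fixed meanings | All mechanisms |
|---|---|---|---|
| $\mu=1/2$ | $0.316$ | $0.347$ | $0.5$ |
| $\mu=3/4$ | $0.238$ | $0.347$ | $0.664$ |
| $\mu\to1$ | $\sim 1-\mu$ | $(1-\mu)\log\frac1{1-\mu}$ | $\sim2\sqrt{1-\mu}$ |

## 6 Extensions

### 6.1 Socially Valuable Information

Suppose buyers adapt their use of the asset to what they learn, so that $v$ is convex. The first-best surplus is then $E[v(\theta)]$.

**Proposition 3.** *For every $F$ and $v$, $R^*=E[v(\theta)]-\rho$. For every $\varepsilon>0$, there is a mechanism with nonnegative payments in which every equilibrium has revenue at least $R^*-\varepsilon$ and total surplus at least $E[v(\theta)]-\varepsilon$.*

An intermediary with unrestricted instruments thus has no need to sacrifice efficiency for robustness.

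### 6.2 A Privately Informed Agent

Return to $v(b)=b$. Suppose that, before deciding whether to opt out, the agent observes a private signal about $\theta$ with finitely many realizations. Tests are independent of this signal given $\theta$.

**Proposition 4.**

*(a) Whatever the signal, no mechanism guarantees more than $\mu-\rho$.*

*(b) Suppose $F$ is continuous, has support $[0,1]$ and satisfies (FS). For every $\varepsilon>0$, there is a single mechanism that guarantees $\mu-\varepsilon$ for every signal.*

The agent's private information therefore never raises the intermediary's maximal guarantee. For priors as in (b), full extraction is possible either for all signals or for none. The intermediary does not need to know the signal structure.

The proof of (b) does not use finiteness of the signal, so it also covers a perfectly informed agent. It requires only optimal behavior, Bayes' rule, and that the belief after a certificate lie within the range of values at which it is issued.

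## 7 Conclusion

The freedom to refuse evidence and to withhold it is worth exactly $\rho$ to a seller who faces an unrestricted intermediary and can coordinate with the market on his best equilibrium. For many priors $\rho$ is zero. In those markets, any surplus he keeps is owed to limits on the contracts the intermediary can write.

Our mechanisms are elaborate, and we do not know how quickly the guarantee approaches $R^*$ as the number of certificates grows. The upper bound uses the market's freedom to read an unexpected certificate pessimistically, so it need not survive forward-induction refinements. We have also not determined the exact guarantee for a privately informed agent when (FS) fails.

## References

Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. *Econometrica* 60.

Ali, S. N., N. Haghpanah, X. Lin and R. Siegel (2022). How to sell hard information. *Quarterly Journal of Economics* 137, 619–678. 2020 version: arXiv:2010.08037.

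Camboni, M., M. Niu, M. Pai and R. Vohra (2025). Signaling design. arXiv:2502.02328.

Cho, I.-K. and D. Kreps (1987). Signaling games and stable equilibria. *Quarterly Journal of Economics* 102.

DeMarzo, P., I. Kremer and A. Skrzypacz (2019). Test design and minimum standards. *American Economic Review* 109, 2173–2207.

Gan, T. and H. Li (2025). Robust pricing for quality disclosure. arXiv:2404.06019.

Grossman, S. (1981). The informational role of warranties and private disclosure about product quality. *Journal of Law and Economics* 24.

Haghpanah, N., X. Lin and R. Siegel (2026). Selling evidence bit by bit. arXiv:2610.30563.

Kremer, Lichtig and Schreiber (2026). Working paper, as described in Haghpanah, Lin and Siegel (2026).

Kreps, D. and R. Wilson (1982). Sequential equilibria. *Econometrica* 50.

Lizzeri, A. (1999). Information revelation and certification intermediaries. *RAND Journal of Economics* 30.

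Milgrom, P. (1981). Good news and bad news: Representation theorems and applications. *Bell Journal of Economics* 12.

Riley, J. (1979). Informational equilibrium. *Econometrica* 47.

Segal, I. (2003). Coordination and discrimination in contracting with externalities: Divide and conquer? *Journal of Economic Theory* 113.

Spence, M. (1973). Job market signaling. *Quarterly Journal of Economics* 87.

Winter, E. (2004). Incentives and discrimination. *American Economic Review* 94.

## A Appendix

We write $E[X;A]$ for $E[X\mathbf 1_A]$.

### A.1 Proofs for Section 4

#### Proof of Lemma 1

Call a certificate *weak* if its floor is at most $t$. For large $n$, let $\Sigma_n$ be the set of behavior strategies that never show a weak certificate and give every other choice, at every node, probability at least $1/n$.

Under $\sigma\in\Sigma_n$, silence and every certificate that is not weak have positive probability. Their Bayesian posterior means $\hat b_\sigma$ are therefore continuous in $\sigma$. Define beliefs by
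$$
b_\sigma(N)=\max\{t,\hat b_\sigma(N)\},\qquad b_\sigma(m)=\begin{cases}\ell(m)&\text{if $m$ is weak,}\\ \hat b_\sigma(m)&\text{otherwise.}\end{cases}
$$
Map $\sigma$ to the strategies in $\Sigma_n$ that maximize the continuation payoff at each node, given $b_\sigma$ and given play of $\sigma$ at later nodes. Kakutani's theorem yields a fixed point $\sigma_n$. Pass to a subsequence along which $\sigma_n\to\sigma$, $\hat b_{\sigma_n}\to\hat b$ and $b_{\sigma_n}\to b$.

At every node, $\sigma$ is optimal among the permitted choices. A weak certificate is never better than silence, because $b(m)\le t\le b(N)$ and disclosure fees are nonnegative. By backward induction, $\sigma$ is sequentially rational in the unrestricted game.

Suppose $\hat b(N)\ge t$, as must be the case when $t=0$. Perturb $\sigma_n$ so that each weak certificate is shown with probability $e_n$ at a node attaining its floor, and with probability $e_n^2$ wherever else it is available. Every node has positive probability under $\sigma_n$. Hence, if $e_n$ falls fast enough, these totally mixed strategies converge to $\sigma$ and their posterior means converge to $b$. This gives (a).

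Suppose instead that $\hat b(N)<t$. Then $b(N)=t$. For large $n$, silence has conditional mean below $t$ under $\sigma_n$, so it has probability at most $q(t)$. This bound passes to the limit, as does Bayes' rule for certificates shown with positive probability. This gives (b). ∎

#### Proof of Lemma 2

Take the strategy from Lemma 1(b). Let $D$ be the event that it shows a certificate, and let $\hat x\ge x(t)$ be the probability of $D$. The strategy earns at least $W(t)$, because it is a best response to beliefs that are no lower than the floors.

Now evaluate it when silence is believed to mean $t'$ and each certificate is believed at its floor. The certificates it shows have floors above $t$. By Jensen's inequality, the loss on $D$ is at most
$$
E[v(b(m))-v(t);D]\le E[v(\theta)-v(t);D].
$$
The loss on silence is $(1-\hat x)[v(t)-v(t')]$. Therefore
$$
r(t')\ge r(t)+\hat x\,\Big(2v(t)-v(t')-E[v(\theta)\mid D]\Big).
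$$
Since $G(t,t')>0$, we have $x(t)>0$. Since $\hat x\ge x(t)$, we have $E[v(\theta)\mid D]\le E[v(\theta)\mid u>q(t)]$. The expression in parentheses is thus at least $G(t,t')/x(t)>0$, and multiplying by $\hat x\ge x(t)$ gives the claim. ∎

#### Proof of Lemma 3

When $t<\ell$, every seed shows his rung, since $b_k\ge\ell$.

(a) The lottery yields an imitator at most $(1-a)v(\ell)+a-[v(\ell)-v(s)]\le v(s)+a$, so he declines it. Rung $0$ is then shown only by seeds and clients, and $b_0=c$.

(b) For use in Proposition 4, we prove this part under weaker hypotheses. They involve a constant $\xi>0$ that is chosen together with $K$.

- (H1) The beliefs after the rungs and after the imitators' own certificate are at least $\ell$. Imitators have posterior means at most $\ell+\eta$. The seeds of each rung have average value $c$.
- (H2) A client's fee for rung $k$ is $(1+\eta\lambda)k\delta$ plus a term independent of $k$, where $\lambda\in[0,1)$ may vary across clients.
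- (H3) For each rung, $|E[\theta-c;\text{ a client shows it}]|\le\xi\nu$.

Both outcomes of the lottery are worth at least $v(\ell)$, so the lottery yields at least $v(s)>v(t)$. All imitators buy it, and a mass $\beta$ of them show rungs. Let $k^*$ be the highest rung that they use, and let $\beta^*$ be their mass there. Rung $K$ costs them more than $1$, so $k^*<K$.

Imitators weakly prefer $k^*$ to every lower rung. By (H2), clients strictly prefer it. So no client uses a rung below $k^*$.

Rung $k^*+1$ has no imitators, so $b_{k^*+1}\ge c-\xi$ by (H3). Since imitators do not move up,
$$
v(b_{k^*})\ge v(c-\xi)-2\delta .
$$
Hence $b_{k^*}\ge c-\omega$, for some $\omega\ge0$ that tends to $0$ as $\delta,\xi\to0$. Rung $k^*$ is shown with probability at most one, so
$$
-\omega\ \le\ E[\theta-c;\text{ rung }k^*]\ \le\ -\beta^*(c-\ell-\eta)+\xi .
$$
As $c-\ell-\eta\ge\eta$, we may choose $K$ large and $\xi$ small so that this forces $\beta^*\le\beta/2$.

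Some rung below $k^*$ then carries a mass of at least $\beta/(2K)$ of imitators and no clients. The belief there is at most $\ell+\eta+2K\nu/\beta\le\ell+2\eta$. That rung is optimal for imitators, so for every $k$,
$$
v(b_k)-(1+\eta)k\delta\le v(\ell+2\eta).
$$
The claim follows because $k\delta\le1$. ∎

### A.2 Proofs for Sections 5 and 6.1

We prove Proposition 3 first. It contains the equality $R^*=\mu-\rho$ and part (c) of Proposition 1.

#### Proof of Proposition 3: the upper bound

Fix a mechanism and a staircase whose terms are all positive. Let $j$ be the largest index such that Lemma 1(a) holds at $t_j$. Such an index exists because $t_0=0$.

Lemma 1(b) holds at every $t_i$ with $i>j$. Applying Lemma 2 repeatedly, and using $r(t_k)\ge0$, gives
$$
r(t_j)\ge\sum_{i>j}G(t_i,t_{i-1}).
$$
Since $x\le1$ and $S\ge0$, we also have $v(t_j)\ge\sum_{i\le j}G(t_i,t_{i-1})$.

In the equilibrium with $b(N)\ge t_j$, the agent obtains at least $W(t_j)=v(t_j)+r(t_j)$, and hence at least the whole sum. The expected price is at most $E[v(\theta)]$ by Jensen's inequality. Revenue in that equilibrium is therefore at most $E[v(\theta)]-\sum_iG(t_i,t_{i-1})$. Taking the supremum over staircases gives $R^*\le E[v(\theta)]-\rho$.

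#### Proof of Proposition 3: the construction

**Step 1: The grid.** For $t\in(0,\mu)$ and $u>q(t)$ we have $Q(u)\ge t$. All ranks with value below $t$ therefore lie in $[0,q(t)]$, where $Q-t$ integrates to zero. It follows that
$$
Q(u)-t\ \ge\int_0^{q(t)}(Q-t)^+=E[(t-\theta)^+]\qquad\text{for }u>q(t).\tag{1}
$$

Fix $\varepsilon\in(0,\mu)$ and let $\gamma=E[(\varepsilon/2-\theta)^+]>0$. For an integer $J\ge2$, let
$$
\Delta=\frac{\mu-\varepsilon}{J-1},\qquad\tau_j=\mu-(j-1)\Delta .
$$
Thus $\tau_0>\tau_1=\mu$ and $\tau_J=\varepsilon$. Take $J$ large enough that $6\Delta\le\min\{\varepsilon,\gamma\}$, and write $\underline q=q(\tau_{J+3})>0$.

For $h=1,\dots,J+2$, *cell* $h$ consists of the ranks in $(q(\tau_{h+1}),q(\tau_h)]$. Let $w_h$ be its probability and $c_h$ its mean, which is nonincreasing in $h$.

For $j=0,\dots,J$, *pool* $j$ is the union of cells $1,\dots,j+2$. It has probability $x_j=x(\tau_{j+3})$, and its complement has mean $\tau_{j+3}$. By (1), all values in pool $j$ are at least $\tau_j+\gamma/2$. By convexity of $v$,
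$$
P_j:=\sum_{h\le j+2}w_h\big[v(c_h)-v(\tau_j)\big]\ \ge\ x_j\,v(\gamma/2).\tag{2}
$$

**Step 2: The testing fees.** Fix $\kappa$ with $0<\kappa<\min\{P_0,\Delta/(J+1)\}$. For $i<j$, let $g_{ij}=x_i[v(\tau_i)-v(\tau_j)]-P_i$. Define $r_0=\kappa$ and
$$
r_j=\kappa+\max\Big\{0,\ \max_{i<j}\,(r_i+g_{ij})\Big\},\qquad\Phi_j=P_j-r_j .\tag{3}
$$
The sequence $r_j$ is nondecreasing. We claim that
$$
0<\Phi_0\le\Phi_1\le\dots\le\Phi_J.\tag{4}
$$

Let $d_j=x_{j-1}[v(\tau_{j-1})-v(\tau_j)]$. Then $P_j-P_{j-1}\ge d_j$, and in particular every $P_j$ exceeds $\kappa$. For $i<j-1$,
$$
r_i+g_{ij}\le r_i+g_{i,j-1}+d_j\le r_{j-1}-\kappa+d_j.
$$
For $i=j-1$, we have $r_i+g_{ij}=r_{j-1}-P_{j-1}+d_j$, which obeys the same bound. Hence $r_j-r_{j-1}\le d_j$, which proves (4).

Next we show that, as $J\to\infty$,
$$
P_{J-1}\to S(\varepsilon)\qquad\text{and}\qquad\limsup r_J\le\rho.\tag{5}
$$
The longest cell shrinks to zero because $q$ is continuous. Since $Q$ is monotone, replacing it by its cell averages changes it in $L^1$ by at most the length of that cell. By uniform continuity of $v$, both $P_i-S(\tau_{i+3})$ and $g_{ij}-G(\tau_{i+3},\tau_{j+3})$ tend to zero uniformly in $i$ and $j$. This gives the first claim in (5).

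Unrolling (3), $r_J$ is at most $\Delta$ plus a sum $g_{j_1j_0}+g_{j_2j_1}+\cdots$ along some sequence $J=j_0>j_1>\cdots$. By (2), $g_{ij}>0$ requires $v(\tau_i)-v(\tau_j)>v(\gamma/2)$. So at most $1/v(\gamma/2)$ of the terms are positive, whatever $J$ is.

Keep only these terms and replace each by $G(\tau_{i+3},\tau_{j+3})$, at a total error that vanishes as $J\to\infty$. The intervals $[\tau_{j+3},\tau_{i+3}]$ have disjoint interiors. Extend each downward until it meets the one below, and extend the lowest to $0$. This can only raise each term, and it produces a staircase. The second claim in (5) follows.

**Step 3: The mechanism.** Choose $\alpha\in(0,\Delta)$ with $\alpha<(1-\alpha)\underline q\Delta/2$.

With probability $1-\alpha$, independently of $\theta$, an agent who enters is sent to the *main branch*. There he may walk away, or buy one test $j\in\{0,\dots,J\}$ for $\Phi_j$. If his rank lies outside pool $j$, he learns only this and receives nothing. Otherwise he learns his cell $h$ and becomes a client of a ladder indexed by $(j,h)$. This ladder has mean $c_h$, floor $\tau_j$ and trigger $\tau_{j+2}$. The ladders of test $J$ have no imitators.

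With probability $\alpha$ he is sent to the *auxiliary branch*, where he becomes a seed, becomes an imitator, or receives nothing. Seeds for ladder $(j,h)$ are sampled at random from cell $h$. Imitators are sampled from $\{\theta<\tau_j\}$ and $\{\theta>\tau_j\}$ in the proportions that give mean $\tau_j$.

Choose $a$ and $\eta\le\gamma/4$ so that, for all $j\in\{0,\dots,J\}$,
$$
v(\tau_{j+2})+a<v(\tau_{j+1}),\qquad v(\tau_j+2\eta)+\eta<v(\tau_j)+\kappa .
$$
Choose $\beta$ small enough that the imitators of all ladders fit disjointly into half of the auxiliary branch. Choose $K$ as in Lemma 3. Finally, choose $\nu\le\eta\beta/(2K)$ small enough that the seeds fit into the other half. All payments are nonnegative.

**Step 4: The agent's choice.** Fix an equilibrium and let $t=b(N)\le\mu$. Let $j\le J$ be the largest index with $t<\tau_j$. Let $U_i$ be the agent's gain from buying test $i$ rather than walking away.

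Rung $0$ of ladder $(j,h)$ has belief $c_h$. For $j<J$ this is Lemma 3(a), since $t\ge\tau_{j+1}$. For $j=J$ it holds because there are no imitators. No rung has a higher belief, so
$$
U_j=\sum_{h\le j+2}w_h\big[v(c_h)-v(t)\big]-\Phi_j=r_j+x_j\big[v(\tau_j)-v(t)\big]>0.\tag{6}
$$

If $i\le j-2$, then $t<\tau_{i+2}$. By Lemma 3(b), a client of test $i$ obtains less than $v(\tau_i)+\kappa$. Thus
$$
U_i<x_i\big[v(\tau_i)-v(t)\big]+\kappa-\Phi_i=r_i+g_{ij}+\kappa+x_i\big[v(\tau_j)-v(t)\big]\le U_j ,
$$
where the last inequality uses (3) and $x_i\le x_j$. In the main branch, the agent therefore buys a test $i\ge j-1$ with probability one.

**Step 5: The belief after silence.** Suppose that $j<J$, so $t\ge\tau_{j+1}$. We show that every test $i$ that he buys satisfies
$$
E[\theta-t;N\mid\text{test }i]\le-\underline q\Delta.\tag{7}
$$

If $i=j-1$, the floor exceeds $t$ and every client shows a rung. The left side of (7) is then $q(\tau_{j+2})(\tau_{j+2}-t)$, and (7) holds.

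Now let $i\ge j$. Let $\pi_h$ be the probability that a client in cell $h$ shows a rung, with $\pi_h=0$ for cells outside pool $i$. His rungs have beliefs at most $c_h$, so $\pi_h=0$ whenever $c_h<t$. From $U_i\ge U_j$, (4) and (6),
$$
\sum_hw_h\pi_h\big[v(c_h)-v(t)\big]\ \ge\sum_{h\le j+2}w_h\big[v(c_h)-v(t)\big].\tag{8}
$$
Define
$$
\Lambda=\frac{v(c_{j+2})-v(t)}{c_{j+2}-t}>0,\qquad\psi_h=v(c_h)-v(t)-\Lambda(c_h-t).
$$
By convexity, $\psi_h\ge0$ for $h\le j+2$, and $\psi_h\le0$ for every other $h$ with $c_h\ge t$. Hence $\sum_hw_h\pi_h\psi_h\le\sum_{h\le j+2}w_h\psi_h$. Subtracting this from (8) and dividing by $\Lambda$ gives
$$
\sum_hw_h\pi_h(c_h-t)\ \ge\sum_{h\le j+2}w_h(c_h-t).
$$
The left side of (7) equals $\mu-t-\sum_hw_h\pi_h(c_h-t)$. It is therefore at most $q(\tau_{j+3})(\tau_{j+3}-t)$, which proves (7).

The auxiliary branch contributes at most $\alpha$ to $E[\theta-t;N]$. So $E[\theta-t;N]\le-(1-\alpha)\underline q\Delta+\alpha<0$, which contradicts Bayes' rule. Hence $j=J$.

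**Step 6: Revenue and surplus.** In the main branch the agent buys test $J-1$ or test $J$. By (4), revenue is at least
$$
(1-\alpha)\Phi_{J-1}\ge(1-\alpha)(P_{J-1}-r_J).
$$
By (6), the agent's payoff is at least $(1-\alpha)r_J$. Total surplus is therefore at least $(1-\alpha)P_{J-1}$.

These bounds hold in every equilibrium. Let $J\to\infty$ and use (5). Then let $\varepsilon\to0$, so that $S(\varepsilon)\to S(0)=E[v(\theta)]$. ∎

#### Proof of Proposition 1

It remains to prove the second expression in (a), and part (b).

Since $G(\mu,\cdot)=0$, every staircase may be extended to end at $\mu$. Writing $\mu=\sum_i(t_i-t_{i-1})$ then turns $\mu-\sum_iG(t_i,t_{i-1})$ into the displayed sum.

A positive term requires $t_i-t_{i-1}>E[\theta\mid u>q(t_i)]-t_i$. By (1), the right side is at least $\max\{\mu-t_i,\,E[(t_i-\theta)^+]\}$, which is bounded away from zero. So staircases with positive terms have boundedly many steps, and the optimum is attained by compactness.

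For (b), note that $G(t,t')\le G(t,0)$ and that $(0,t)$ is itself a staircase. Thus $\rho=0$ if and only if $t\,x(t)\le\mu-t$ for all $t\in(0,\mu)$. Because
$$
\mu-t=x(t)\big(E[\theta\mid u>q(t)]-t\big),
$$
this is (FS) at $p=q(t)$. For $p\le F(0)$, the inequality in (FS) is automatic. ∎

#### Proof of Proposition 2

Let $A=1-\mu$ and $y_i=1-t_i$. Then $q(t_i)=A/y_i$ and
$$
G(t_i,t_{i-1})=\frac{(y_i-A)(y_{i-1}-2y_i)}{y_i}.
$$
This is positive only if $y_{i-1}>2y_i>2A$. No term is positive if $A\ge1/2$, and at most one is positive if $A\ge1/4$. For $1/4\le A\le1/2$, the best single step has $y_1=\sqrt{A/2}$ and gives $\rho=1+2A-2\sqrt{2A}$.

For the limit, the $i$th summand in Proposition 1(a) equals $Ay_{i-1}/y_i+y_i-2A\ge0$. The first summand is at least $2\sqrt A-2A$. The choice $(y_1,y_2,y_3)=(A^{1/2},A^{3/4},A)$ gives a total of $2\sqrt A+3A^{3/4}-5A$. ∎

### A.3 Proof for Section 6.2

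#### Proof of Proposition 4

(a) The signal can be treated as a test that is run before the decision to opt out. Lemmas 1 and 2 and the upper bound use that decision only to ensure that $r\ge0$, which remains true.

(b) **The mechanism.** Use the grid and pools of Step 1, with $10\Delta\le\varepsilon$, and choose $\alpha$ as in Step 3. Let $H_j$ be pool $j$ and $\bar c_j$ its mean. By (FS),
$$
\bar c_j\ge2\tau_{j+3}=2\tau_j-6\Delta.
$$
Partition $[0,1]$ into $L$ intervals of length at most $\Delta/4$, called *bins*, so that each pool is a union of bins. Number the bins from the bottom up. Let $\zeta=\Delta/L$, $0<\eta<\zeta/(2J+1)$ and $a=\Delta/2$.

For each $j\in\{0,\dots,J\}$ there is one ladder, with mean $\bar c_j$, floor $\tau_j$ and trigger $\tau_{j+2}$. In the auxiliary branch, its seeds are sampled at random from $H_j$ and its imitators from $[\tau_j,\tau_j+\eta]$. Choose $\beta$, then $K$ and $\xi$, then $\nu$, as in Step 3 and the proof of Lemma 3. Finally, choose $n$ with $2/(n\nu)\le\min\{\xi,\Delta/4\}$.

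Call an agent in the main branch a client. At no charge, he learns his bin $h$ and an independent *label* $\lambda$, uniform on $\{0,1/n,\dots,(n-1)/n\}$. If $\theta\in H_j$, he may show rung $k$ of ladder $j$ for the fee
$$
\tau_j-7\Delta+k\delta+\eta\lambda(2j+k\delta)-\zeta h .
$$
The last two terms add up to a number in $[-\Delta,0)$. So fees are positive, and they differ across clients by at most $\Delta$. Hypotheses (H1) and (H2) hold for every ladder, whatever the private signal.

Fix a signal and an equilibrium, and let $t=b(N)$. We record three facts.

*Fact 1: There is a bin $h^*$ such that all clients above it disclose and none below it do.* Let $h^*$ be the lowest bin in which clients disclose with positive probability, or the top bin if there is none. A client in a higher bin has access to the same rungs. Whatever his label, he pays strictly less for them, because $\zeta>\eta(2J+1)$.

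*Fact 2: If all clients in $H_i$ disclose, then $t<\tau_{i+2}$.* The silent clients make up the bins below $h^*$ and part of bin $h^*$, and they all lie outside $H_i$. Rounding values up to the ends of their bins shows that their mean is at most $\tau_{i+3}+\Delta/4$. They include everyone outside $H_J$. If $t\ge\tau_{i+2}$, then
$$
E[\theta-t;N]\le-\tfrac34(1-\alpha)\underline q\Delta+\alpha<0,
$$
which contradicts Bayes' rule.

*Fact 3: Consider clients who all have access to a set $O$ of rungs and all show a rung in $O$. Fix a rung in $O$. For all but at most two labels, either all of these clients with that label show it or none do.* Up to a term common to all rungs, the payoffs from the rungs are affine in $\lambda$ with distinct slopes. They do not otherwise depend on the client. So a rung is optimal in $O$ on an interval of $\lambda$, and it is the unique optimum in the interior of that interval.

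Let $i$ be the lowest index of a ladder that clients use, if there is one. There are two cases.

**Case A: All clients in $H_i$ disclose.** By Fact 2, $t<\tau_{i+2}$. Apply Fact 3 to the clients in $H_i$, with $O$ the rungs of ladders $i,\dots,J$. The clients in $H_i$ with any given label have mean $\bar c_i$, and two labels have probability at most $2/n$. So (H3) holds for ladder $i$.

By Lemma 3(b), a client who uses ladder $i$ obtains at most
$$
(\tau_i+3\eta)-(\tau_i-7\Delta)+\Delta\le9\Delta .
$$
He could have stayed silent or shown any rung that other clients use. Hence every client obtains at most $10\Delta\le\varepsilon$.

**Case B: Clients use no ladder, or some clients in $H_i$ stay silent.** Every rung that clients use is then available to a silent client. So every client obtains at most $t+\Delta$. We claim that $t<\varepsilon$.

If not, then $t\in[\tau_{j+1},\tau_j)$ for some $j<J$. By Fact 2, some clients in $H_j$ stay silent. By Fact 1, bin $h^*$ lies in $H_j$, and also in $H_i$ if any ladder is used. All disclosing clients therefore have access to ladder $j$ and to every ladder in use. Fact 3 applies to them, with $O$ the rungs of these ladders.

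The disclosing clients with a given label make up the bins above $h^*$ and part of bin $h^*$. Rounding values down shows that their mean is at least $\bar c_j-\Delta/4$.

Now consider rung $0$ of ladder $j$. Its seeds show it, because $t<\tau_j$. Its imitators decline the lottery, which yields at most $\tau_{j+2}+\eta+a<t$. By Fact 3, the belief after this rung is at least
$$
\bar c_j-\frac\Delta4-\frac2{n\nu}\ \ge\ 2\tau_j-\frac{13}2\Delta .
$$
Its fee is below $\tau_j-7\Delta$. Every client in $H_j$ can thus obtain more than $\tau_j>t$, so none stays silent. This contradiction proves the claim.

In both cases the agent's expected payoff is at most $\varepsilon+\Delta+\alpha\le2\varepsilon$. The expected price is $\mu$, so revenue is at least $\mu-2\varepsilon$. The mechanism does not depend on the signal, and $\varepsilon$ was arbitrary. ∎
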